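\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\bf C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\ran}{{\rm ran}\,}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\dg}{\dagger}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{On the Complete Set of Noncommutative BPS Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct and classify the finite-energy BPS vortices of $U(r)$ gauge theory with $r+r'$ fundamental Higgs fields on the noncommutative plane, for every value of the noncommutativity $\theta$ and both signs of the flux. No symmetry is assumed. Each solution is generated from explicit matrix data by a convergent sequence of finite-dimensional minimizations. The gauge classes are in one-to-one correspondence with the points of the K\"ahler quotient which Hanany and Tong predicted from D-branes, including its flop at $\theta v^2=1$. In the Abelian Higgs model this gives a noncommutative version of Taubes' theorem. Any $k$ points determine exactly one solution of flux $-k$ for every $\theta$, and exactly one of flux $+k$ for $\theta v^2\le1$. There are no other solutions.
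\end{abstract}

\section{Introduction}

Solitons of noncommutative gauge theories describe D-branes in a background $B$ field, and operator methods often give them in closed form. Harvey, Kraus and Larsen \cite{HKL} observed that a non-unitary isometry maps solutions of the field equations to new solutions. Hamanaka and Terashima \cite{HT} adapted this technique to BPS equations (see also \cite{Has}). For vortices their method requires $t\equiv\theta v^2=1$, where $v$ is the Higgs expectation value. Applied to the vacuum, it gives Bak's solution \cite{Bak} with arbitrary positions.

Much less is known for $t\ne1$. In the Abelian Higgs model, rotationally symmetric vortices have been studied by expansion at large $\theta$ \cite{JMW} and by recursion relations \cite{BLP,LMS}. Bak, Lee and Park \cite{BLP} obtained symmetric solutions of positive flux for $t\le1$. They excluded positive flux for $t>1$ within an ansatz, and in perturbation theory around $t=1$. For negative flux, Tong \cite{To1} gave a formal series in $1/t$ with arbitrary vortex positions and left its convergence open. Abelian semilocal vortices were studied in \cite{MM}.

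For general numbers of colours and flavours, Hanany and Tong \cite{HaTo} read off the moduli space from a brane configuration. They predicted that local vortices disappear beyond $t=1$, whereas semilocal vortices survive and their moduli space changes topology. It was noted in \cite{To2} that this transition had not been confirmed in field theory. We know of no later proof of it, nor of an existence and uniqueness theorem for arbitrary positions, even in the Abelian case.

In this paper we give a solution generating technique which works for all $t$, and we prove that it produces every BPS vortex exactly once. It has two steps. First, the diagonal position moduli of \cite{HT} are replaced by a triple of matrices, which solves the holomorphic BPS equation exactly. Second, a complex gauge transformation solves the remaining equation. The admissible triples turn out to be those of Hanany and Tong.

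The strategy is that of the Hitchin--Kobayashi correspondence. Our functional is an operator version of those of Kempf--Ness and Donaldson \cite{KN,Do,Si}, and the use of spectral projections to test stability goes back to \cite{UY}. The commutative counterparts of our result are the theorems of Taubes and Bradlow \cite{Ta,Br} and the moduli matrix description \cite{Eto1,Eto2}. Nekrasov proposed to treat noncommutative instantons as infinite-dimensional moment map problems of this kind; see \cite{BK}. The main new ingredient here is the estimate in section 3.2, which is uniform in the size of the matrices.

Section 2 fixes the setting and reviews the known solutions and the brane prediction. Section 3 states and proves the theorem and gives its consequences. Section 4 is a short conclusion.

\section{Review of Noncommutative BPS Vortices}

\subsection{Notation}

Let $[x^1,x^2]=i\theta$ with $\theta>0$, and $a=(x^1+ix^2)/\sqrt{2\theta}$. We realize the Fock space with $r$ components, $\cH_r$, as the space of $\C^r$-valued entire functions
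\[
f(z)=\sum_n f_nz^n,\qquad \|f\|^2=\sum_n n!\,|f_n|^2<\infty,\qquad a^\dg=z,\quad a=d/dz .
\]
Vectors of $\C^r$ are identified with constant functions. The common domain $\cD$ of $a$ and $a^\dg$, with its graph norm, is compactly embedded in $\cH_r$. The map $a:\cD\to\cH_r$ has index $r$, and so do its bounded perturbations.

We abbreviate Hilbert--Schmidt by HS and write $\|\cdot\|_2$ for the HS norm. Let $\cA$ consist of the bounded operators $u$ between such spaces for which $u,u^\dg$ preserve $\cD$ and $[a,u],[a^\dg,u]$ are bounded. Let $\cA_2\subset\cA$ be the ideal in which $u$ and both commutators are HS. Both are complete in their natural norms. We use three elementary facts.

\medskip\noindent
(A) Let $u,u'\in\cA$ be Hermitian, let $F$ be smooth, and let $K$ be a bounded perturbation of $a$ or $a^\dg$. Insert the formulas
\begin{align*}
[K,e^{i\tau u}]&=i\int_0^\tau e^{i\tau'u}[K,u]\,e^{i(\tau-\tau')u}d\tau',\\
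e^{i\tau u}-e^{i\tau u'}&=i\int_0^\tau e^{i\tau'u}(u-u')\,e^{i(\tau-\tau')u'}d\tau'
\end{align*}
in the Fourier integral for $F$. This shows that $F(u)\in\cA$. If $[K,u]$ is HS, so is $[K,F(u)]$, and it depends continuously on $u$ in the norm $\|u\|+\|[K,u]\|_2$. On bounded subsets of $\cA$ we have $\|F(u)-F(u')\|_{\cA_2}\le C\|u-u'\|_{\cA_2}$. In particular $\cA$ contains the inverses of its invertible elements and the spectral projections of isolated eigenvalues. A finite-rank element of $\cA$ has range in $\cD$ and lies in $\cA_2$.

\medskip\noindent
(B) The cutoffs $c_n=\max(1-a^\dg a/n,0)$ increase to $1$. They satisfy $\|[a,c_n]\|\le n^{-1/2}$ and $\|[a,c_n]\|_2^2\le r$. Hence the product of $[a,c_n]$ or $[a^\dg,c_n]$ with a fixed compact operator tends to zero in HS norm. It follows that finite matrices in the number basis are dense in $\cA_2$.

\medskip\noindent
(C) For each $k$-dimensional $V\subset\cD$ there is an isometry $S\in\cA$ with range $V^\perp$. To obtain it, compose the $k$-step shift in one component with a unitary that acts on a finite-dimensional subspace of $\cD$. We use such isometries to identify $V^\perp$ and $\C^k\oplus\cH_r$ with $\cH_r$. The compression of $a$ to $V^\perp$, and $0\oplus a$, then become bounded perturbations of $a$.

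\subsection{BPS Equations}

Fix $r\ge1$ and $r'\ge0$. A configuration consists of an operator $K$ on $\cH_r$, with $K-a$ bounded, and a bounded operator
\[
\phi=(\phi_1,\phi_2):\cH_r\oplus\cH_{r'}\to\cH_r,\qquad \phi_2\ \mbox{compact}.
\]
In the notation of \cite{HT}, $D_{\bar z}=K/\sqrt{2\theta}$ and the Higgs field is $v\phi$. Compactness of $\phi_2$ is the usual condition that the extra flavours vanish at infinity. The Abelian Higgs model is the case $r=1$, $r'=0$.

Define, as forms on $\cD$,
\[
B=1-[K,K^\dg],\quad \xi=K\phi-\phi a,\quad \eta=K^\dg\phi-\phi a^\dg,\quad w=1-\phi\phi^\dg .
\]
At critical coupling the energy is $2\pi\cE/(g_{\rm YM}^2\theta)$, where
\begin{equation}\label{energy}
\cE=\tfrac12\|B\|_2^2+t\big(\|\xi\|_2^2+\|\eta\|_2^2\big)+\tfrac12t^2\|w\|_2^2,\qquad t=\theta v^2 .
\end{equation}
Finite energy implies $\phi\in\cA$. Gauge transformations are the unitaries in $\cA$.

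The Bogomolny bound is well known at the formal level \cite{JMW,BLP}. Since we assume no rate of decay, we include a proof.

\begin{lemma}\label{charge}
If $\cE<\infty$, then $\phi_1$ is Fredholm, and the charge $N=\dim\ker\phi_1^\dg-\dim\ker\phi_1$ equals
\[
\cT(\phi)\equiv\|\xi\|_2^2-\|\eta\|_2^2+\Tr Bw .
\]
\end{lemma}

\begin{proof}
As $\phi_1\phi_1^\dg-1$ is compact, $\phi_1$ has closed range of finite codimension. Let $U$ be its polar factor, with $U^\dg U=1-p$ and $UU^\dg=1-q$. The commutator $[a,\phi_1^\dg\phi_1]=\phi_1^\dg\xi_1-\eta_1^\dg\phi_1$ is HS. By (A), $U,p,q\in\cA$ and $[a,p]$ is HS.

The compressions of $a$ by $1-p$ and by $1-q$ are equivalent through $U$ up to a bounded operator, so both have index $r$. Thus $b=pap$ has index zero on $\ran p$, and $bb^\dg$ and $b^\dg b$ have the same discrete spectrum with multiplicities. For $x\in p\cD$,
\[
\|b^\dg x\|^2-\|bx\|^2\ge\|x\|^2-\|[a^\dg,p]x\|^2 .
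\]
Sum this over the lowest $n$ eigenvectors of $bb^\dg$. By the variational principle for sums of eigenvalues, the left side is at most zero. Hence $n\le\|[a^\dg,p]\|_2^2$, and $p$ has finite rank.

Next, for $\chi\in\cA_2$ the HS inner product satisfies
\begin{equation}\label{parts}
\bra K\chi-\chi a,\xi\ket-\bra K^\dg\chi-\chi a^\dg,\eta\ket=\bra\chi,B\phi\ket .
\end{equation}
For finite matrices $\chi$ this follows by expanding both sides, and (B) gives the general case. Using (\ref{parts}), and the same identity with $\phi$ replaced by $\chi$, we find $\cT(\phi+\chi)=\cT(\phi)$.

Choose a smooth $F>0$ with $F(x)=x^{-1/2}$ for $x\ge1/2$, and put $\hat\phi=F(\phi\phi^\dg)\phi$. Since $[K,\phi\phi^\dg]=\xi\phi^\dg-\phi\eta^\dg$, we have $w\in\cA_2$, so $\hat\phi-\phi\in\cA_2$. Let $\phi^{(n)}=(\phi_1,\phi_2c_n)$. By (A) and (B), the covariant derivatives of $\hat\phi^{(n)}$ converge in HS norm to those of $\hat\phi$. The operators $1-\hat\phi^{(n)}\hat\phi^{(n)\dg}$ converge in norm, and their ranks are bounded because $\phi^{(n)}\phi^{(n)\dg}\ge\phi_1\phi_1^\dg$. Hence $\cT(\hat\phi^{(n)})\to\cT(\hat\phi)$. Also $\hat\phi^{(n)}-(U,0)\in\cA_2$ by (A). Therefore $\cT(\phi)=\cT((U,0))$.

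For the field $(U,0)$, the blocks of $\xi$ and $\eta$ from $\ran(1-p)$ to $\ran(1-q)$ have equal norms. The other blocks give $\|\xi\|_2^2-\|\eta\|_2^2=\Tr q(1-B)-\Tr p$. Since $w=q$, we obtain $\cT=\Tr q-\Tr p$.
\end{proof}

To treat both signs of the flux together, put
\[
(Z,a_\sigma)=(K^\dg,a^\dg)\quad\mbox{for }\sigma=+1,\qquad (Z,a_\sigma)=(K,a)\quad\mbox{for }\sigma=-1 .
\]
Lemma \ref{charge} turns (\ref{energy}) into
\begin{equation}\label{bog}
\cE=\tfrac12\|\sigma B-tw\|_2^2+2t\|Z\phi-\phi a_\sigma\|_2^2+\sigma tN .
\end{equation}
A {\it BPS solution of sign $\sigma$} is a finite-energy configuration with
\begin{align}
Z\phi&=\phi a_\sigma,\label{hol}\\
\mu&\equiv\sigma B-tw=[Z,Z^\dg]+t\phi\phi^\dg+\sigma-t=0 .\label{mom}
\end{align}

\subsection{Known Solutions and the Brane Prediction}

Let $S$ be an isometry as in (C), and let $e_1,\dots,e_k$ be an orthonormal basis of $\ker S^\dg$. The transformation of \cite{HT} is
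\begin{equation}\label{shift}
K\to SKS^\dg+\sum_m\lambda_m|e_m\ket\bra e_m|,\qquad \phi\to S\phi .
\end{equation}
It sends $\mu$ to $S\mu S^\dg+(\sigma-t)(1-SS^\dg)$, so it preserves the BPS equations only for $\sigma=t=1$.\footnote{In \cite{HT} the equation $B=tw$ is paired with $\xi=0$. We use the pairing which follows from (\ref{bog}), as in \cite{BLP}. For transforms of the vacuum both $\xi$ and $\eta$ vanish.} We call the transforms of the vacuum $K=a$, $\phi=(1,0)$ {\it fluxons}.

Now consider matrices $\Lambda$, $I$, $J$ of sizes $k\times k$, $r\times k$, $k\times r'$, up to the equivalence
\[
(\Lambda,I,J)\sim(h\Lambda h^{-1},Ih^{-1},hJ),\qquad h\in GL(k,\C).
\]
As in control theory, a triple is {\it observable} if $\ker I$ contains no eigenvector of $\Lambda$. It is {\it controllable} if $\ker J^\dg$ contains no eigenvector of $\Lambda^\dg$. Let $\cM_k(\zeta)$ be the set of classes of
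\begin{itemize}
\item observable triples, if $\zeta>0$;
\item controllable triples, if $\zeta<0$;
\item direct sums of a triple with both properties and a triple $({\rm diag}(\lambda_m),0,0)$, if $\zeta=0$. Either summand may be empty.
\end{itemize}
By King's theorem \cite{Ki},
\begin{equation}\label{quot}
\cM_k(\zeta)=\big\{[\Lambda^\dg,\Lambda]+I^\dg I-JJ^\dg=\zeta\big\}/U(k).
\end{equation}
This is the Higgs branch which Hanany and Tong \cite{HaTo} proposed as the vortex moduli space. Our proofs use only the first description.

\section{BPS-Solution Generating Technique for Arbitrary Noncommutativity}

Equation (\ref{hol}) is preserved by the {\it complex gauge transformations}
\[
g\cdot(Z,\phi)=(gZg^{-1},g\phi),\qquad g\in\cA\ \mbox{invertible}.
\]
We shall attach to a triple an explicit solution of (\ref{hol}), its {\it seed}, and then construct $g$ so that (\ref{mom}) holds. The result is the following.

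\begin{theorem}
Let $r\ge1$, $r'\ge0$, $t>0$ and $\sigma=\pm1$.
\begin{enumerate}
\item[(i)] Every BPS solution of sign $\sigma$ has $k\equiv\sigma N\ge0$, $\cE=tk$ and $\phi\phi^\dg\le1$. Its magnetic field is of trace class, and $\Tr B=N$.
\item[(ii)] For each $k\ge0$, the gauge classes of BPS solutions of sign $\sigma$ and charge $\sigma k$ are in one-to-one correspondence with $\cM_k(1-\sigma t)$.
\item[(iii)] For $\sigma t\ne1$, the solution is obtained from the seed (\ref{seedp}) or (\ref{seedm}) by the convergent procedure of Proposition \ref{exist}. For $\sigma t=1$, this procedure is applied to the observable and controllable summand and is followed by (\ref{shift}).
\end{enumerate}
\end{theorem}

\subsection{Exact Solutions of the Holomorphic Equation}

Let $L$ be the backward shift, $Lz^n=z^{n-1}$ and $L1=0$. Then $\|L^m\|=1/\sqrt{m!}$ and $[a,L^m]=-mL^{m+1}$, and both $LL^\dg$ and $L^2$ are HS. Given a triple, define $\Gamma:\cH_{r'}\to\C^k$ and $R:\cH_{r'}\to\cH_r$ by
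\[
\Gamma f=\sum_{n\ge0}\Lambda^nJf_n,\qquad R=\sum_{j\ge0}I\Lambda^jJ\,L^{j+1}.
\]
The series converge in norm, and $RR^\dg$ and $[a,R]$ are HS. Comparing coefficients gives
\begin{equation}\label{GR}
\Gamma a^\dg=\Lambda\Gamma,\qquad Ra^\dg-a^\dg R=I\Gamma .
\end{equation}

For $\sigma=+1$ the seed acts on $\C^k\oplus\cH_r$:
\begin{equation}\label{seedp}
Z=\begin{pmatrix}\Lambda&0\\ I&a^\dg\end{pmatrix},\qquad
\phi=\begin{pmatrix}0&\Gamma\\ 1&R\end{pmatrix}.
\end{equation}
For diagonal $\Lambda$ and $I=J=0$ this is a fluxon configuration.

For $\sigma=-1$ we take an observable triple. Let $\tilde\Gamma$ and $\tilde R$ be the operators above for the adjoint triple $(\Lambda^\dg,J^\dg,I^\dg)$. The map $T=\tilde\Gamma^\dg$ is given by $(Ty)(z)=Ie^{z\Lambda}y$. It is injective by observability, and it satisfies $aT=T\Lambda$ and $[a,\tilde R^\dg]=TJ$. Let $p$ project onto $V=\ran T$. The seed acts on $V^\perp$:
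\begin{equation}\label{seedm}
Z=(1-p)a,\qquad \phi=(1-p)\,(1,\ \tilde R^\dg).
\end{equation}
For $r=1$, $r'=0$ this is the $t=\infty$ configuration of \cite{To1}.

By (\ref{GR}), both seeds satisfy (\ref{hol}). They have charge $\sigma k$. They have finite energy, because $B$ has finite rank and $w,\xi,\eta$ are HS. In both cases $\phi_1\phi_1^\dg$ is a projection of corank at most $k$.

\begin{proposition}\label{normal}
Let $(Z,\phi)$ be a finite-energy solution of (\ref{hol}). If $\sigma=-1$, assume that $\phi_1$ is surjective. Then $(Z,\phi)$ is complex gauge equivalent to a seed. Two seeds are complex gauge equivalent exactly when their triples are equivalent.
\end{proposition}

\begin{proof}
We begin with two observations.

{\it Division.} Every $Y:\C^k\to\cH_r$ can be written uniquely as
\begin{equation}\label{div}
Y(z)=I+\Theta(z)(z-\Lambda),\qquad I\ \mbox{constant},\quad \Theta:\C^k\to\cD .
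\end{equation}
Indeed, substituting $\Lambda$ for $z$ on the right forces $I=\sum Y_n\Lambda^n$. Then $\Theta=\sum Y_n(z^n-\Lambda^n)(z-\Lambda)^{-1}$ is entire. For large $z$ we have $|z\Theta(z)|\le C(1+|Y(z)|)$. The Fock norm is a Gaussian $L^2$ norm, so the columns of $\Theta$ lie in $\cD$.

{\it Liouville property.} A compact $X$ with $Xa^\dg=a^\dg X$ on polynomials is zero. For a constant vector $e$ we have $\|X(z^ne/\sqrt{n!})\|=\|z^nXe\|/\sqrt{n!}\ge\|Xe\|$, and the left side tends to zero.

Let $\sigma=+1$. The space $\ker\phi_1$ is finite-dimensional and invariant under $a^\dg$, so it is zero. Identify $\ker\phi_1^\dg$ with $\C^k$. The invertible map $(y,f)\mapsto y+\phi_1f$ brings $\phi_1$ and $Z$ to the form (\ref{seedp}), with some $Y:\C^k\to\cH_r$ in place of $I$. The transformation $\left(\begin{smallmatrix}1&0\\ \Theta&1\end{smallmatrix}\right)$, with $\Theta$ from (\ref{div}), replaces $Y$ by $I$. By (\ref{hol}), the two components $\Gamma',R'$ of $\phi_2$ now satisfy (\ref{GR}). Thus $\Gamma'=\Gamma$, where $J$ is the restriction of $\Gamma'$ to constants. The Liouville property gives $R'=R$.

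A transformation between two such seeds preserves $\phi_1$, so it has the form $\left(\begin{smallmatrix}h&0\\ \Theta&1\end{smallmatrix}\right)$. The conditions on it give $\Lambda'h=h\Lambda$, $J'=hJ$ and $I=I'h+\Theta(z)(z-\Lambda)$. Uniqueness in (\ref{div}) gives $I=I'h$. Conversely, equivalent triples are related by $h\oplus1$.

Let $\sigma=-1$. The space $V=\ker\phi_1$ is invariant under $a$. A basis $T:\C^k\to V$ satisfies $aT=T\Lambda$ for some $\Lambda$, so $T=Ie^{z\Lambda}$ with $(\Lambda,I)$ observable. This pair is determined by $V$ up to equivalence. The invertible map $\phi_1|_{V^\perp}$ brings $\phi_1$ and $Z$ to the form (\ref{seedm}).

Equation (\ref{hol}) now reads $(1-p)[a,\phi_2]=0$. Equivalently, $\phi_2^\dg a^\dg-a^\dg\phi_2^\dg=Y\tilde\Gamma$ for some $Y:\C^k\to\cH_{r'}$. Define $J$ by the division $Y=J^\dg+\Theta(z)(z-\Lambda^\dg)$. Then $\phi_2^\dg+\Theta\tilde\Gamma-\tilde R$ is compact and commutes with $a^\dg$, so it vanishes. Hence $\phi_2=(1-p)\tilde R^\dg$.

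The seed (\ref{seedm}) depends only on the class of the triple. Complex gauge equivalent seeds have the same $V$, and the transformation between them is the identity because it preserves $\phi_1$. It remains to show that $(1-p)\tilde R^\dg=0$ implies $J=0$. In that case $\tilde R=\Theta\tilde\Gamma$ for some $\Theta$. Since $\tilde\Gamma$ is surjective, (\ref{GR}) gives $J^\dg+\Theta(z)(z-\Lambda^\dg)=0$, so $J=0$.
\end{proof}

Consider the following conditions, for some $\delta>0$ and all $\lambda\in\C$, $x\in\cD$:
\[
{\rm(O)}\quad\|(Z-\lambda)x\|\ge\delta\|x\|,\qquad
{\rm(Ct)}\quad\|(Z-\lambda)^\dg x\|+\|\phi^\dg x\|\ge\delta\|x\| .
\]
They are preserved by a complex gauge transformation $g$, with a new $\delta$ controlled by $\|g\|$ and $\|g^{-1}\|$. We call a seed {\it stable} if it satisfies (O) when $t\le\sigma$ and (Ct) when $t\ge\sigma$.

\begin{lemma}\label{stable}
The seed (\ref{seedm}) is always stable. The seed (\ref{seedp}) satisfies (O) if the triple is observable, and (Ct) if it is controllable.
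\end{lemma}

\begin{proof}
For (\ref{seedm}) we have $t>\sigma$ and $\phi\phi^\dg\ge1$.

For (\ref{seedp}), let $x=(y,f)$ and $\epsilon=\|(Z-\lambda)x\|$. Then $|(\Lambda-\lambda)y|\le\epsilon$ and $\|Iy+(z-\lambda)f\|\le\epsilon$. If $|\lambda|\ge\|\Lambda\|+1$, the first inequality gives $|y|\le\epsilon$. Otherwise, evaluating the second at $z=\lambda$ gives $|Iy|\le C\epsilon$. Observability and compactness of the disc then give $|y|\le C'\epsilon$. In both cases $\|f\|\le\|(z-\lambda)f\|\le\epsilon+|Iy|$, which proves (O).

The left side of (Ct) bounds $\|f\|$. Up to a constant it therefore also bounds $|(\Lambda-\lambda)^\dg y|$ and $\|\Gamma^\dg y\|\ge|J^\dg y|$. Controllability and the same compactness argument bound $|y|$.
\end{proof}

\subsection{Generating the BPS Solution}

Put $\rho(x)=e^x-1-x\ge0$. Let $s$ be Hermitian, of finite rank and with range in $\cD$. In an orthonormal eigenbasis of $s$ contained in $\cD$, with eigenvalues $s_i$, define
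\begin{equation}\label{F}
\cF(s)=\sum_{i,j}|Z_{ij}|^2\rho(s_i-s_j)+t\,\Tr\phi\phi^\dg\rho(s)+\Tr s\mu .
\end{equation}
Here $\mu$ is the expression in (\ref{mom}) evaluated on the seed. It is HS. Let $\pi_n$ project onto the first $n$ oscillator levels.

\begin{proposition}\label{exist}
For a stable seed, $\cF$ has a minimizer $s^{(n)}$ among the Hermitian matrices $s=\pi_ns\pi_n$. The operators $g_n=\exp(s^{(n)}/2)$ converge in $1+\cA_2$ to an invertible $g$, and $g\cdot(Z,\phi)$ is a BPS solution.
\end{proposition}

\begin{proof}
Constants may depend on the seed and on $t$, but not on $n$.

\medskip\noindent{\it Step 1: $\cF(s)\le0$ implies $\|s\|_{\cA_2}\le C$.}
For $xy\ge0$ we have $\rho(x+y)-\rho(x)-\rho(y)=(e^x-1)(e^y-1)\ge0$. Hence, if $s=\sum_lF_l(s)$ with nondecreasing functions $F_l$ that vanish at zero, then
\begin{equation}\label{super}
\cF(s)\ge\sum_l\cF(F_l(s)).
\end{equation}
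Fix an integer $M\ge2k$ with $t\sqrt M>2\|\mu\|_2$. Let $s_1^\pm\ge s_2^\pm\ge\cdots\ge0$ be the eigenvalues of the positive and negative parts $s_\pm$ of $s$. Write
\[
s_\pm=\sum_{j<M}d_j^\pm P_j^\pm+b_\pm,\qquad d_j^\pm=s_j^\pm-s_{j+1}^\pm,\qquad b_\pm=\min(s_\pm,s_M^\pm),
\]
where $P_j^\pm$ projects onto the first $j$ eigenvectors. This splits $s=s_+-s_-$ into at most $2M$ pieces to which (\ref{super}) applies. We show that on each kind of piece $\cF$ is bounded below and tends to $+\infty$ with the HS norm of the piece, uniformly.

Let $b=b_\pm$, with decreasing eigenvalues $b_j$. The first $M$ of them are equal, so $b_1\le\|b\|_2/\sqrt M$. Since $\phi\phi^\dg$ dominates a projection of corank at most $k$, and $M\ge2k$,
\[
\Tr\phi\phi^\dg\rho(\pm b)\ge\sum_{j>k}\rho(-b_j)\ge\tfrac12\sum_j\rho(-b_j).
\]
Using $\rho(-x)\ge x^2/(2+x)$ for $x\ge0$, we obtain
\[
\cF(\pm b)\ge\frac t2\,\frac{\|b\|_2^2}{2+\|b\|_2/\sqrt M}-\|\mu\|_2\|b\|_2 .
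\]
This has the required behaviour by the choice of $M$.

Now let $P$ be a projection with range in $\cD$ and $1\le{\rm rank}\,P<M$. Put
\[
\alpha=\|(1-P)ZP\|_2^2,\qquad \beta=\|(1-P)Z^\dg P\|_2^2+t\|\phi^\dg P\|_2^2,\qquad m=\Tr P\mu .
\]
Then $|m|\le m_0\equiv\sqrt M\|\mu\|_2$, and for real $d$,
\begin{equation}\label{FP}
\cF(dP)=\beta\rho(d)+\alpha\rho(-d)+md,\qquad \alpha-\beta+m=(\sigma-t)\,{\rm rank}\,P .
\end{equation}
Applying (O) to an eigenvector of $PZP$ in $\ran P$ gives $\alpha\ge c>0$. Applying (Ct) to an eigenvector of $PZ^\dg P$ gives $\beta\ge c>0$. In both cases $c$ is independent of $P$.

Let $d\ge0$. If $t\ge\sigma$, then (Ct) holds and $\cF(dP)\ge c\rho(d)-m_0d$. If $t<\sigma$, then (\ref{FP}) gives $\alpha\ge\alpha'\equiv\max(0,\sigma-t-m)$. Since $\rho(-d)\ge d-1$,
\[
\cF(dP)\ge\alpha'(d-1)+md\ge(\sigma-t)d-(\sigma-t+m_0).
\]
The case $d\le0$ is the same with $\alpha$ and $\beta$ exchanged. One uses (O) if $t\le\sigma$, and $\beta\ge t-\sigma+m$ if $t>\sigma$.

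Thus $\cF(s)\le0$ bounds every piece, and hence $\|s\|_2$. On bounded intervals $\rho(x)\ge cx^2$, so (\ref{F}) gives $c\|[Z,s]\|_2^2\le\|\mu\|_2\|s\|_2$. This completes Step 1. Since $\cF(0)=0$, the minimizers exist, and $g_n^{\pm1}$ are bounded in $\cA$.

\medskip\noindent{\it Step 2: the truncated equation.}
Put
\[
\Psi(Z,\phi)=\|\pi_nZ\|_2^2+\|(1-\pi_n)Z\pi_n\|_2^2+t\|\pi_n\phi\|_2^2 .
\]
Let $g$ be an invertible matrix on $\ran\pi_n$, extended by the identity. The function $\Psi$ is invariant under unitary $g$, and $\sum|Z_{ij}|^2(s_i-s_j)=\Tr s[Z,Z^\dg]$. Therefore
\[
\cF(\log g^\dg g)=\Psi(g\cdot(Z,\phi))-\Psi(Z,\phi)+(\sigma-t)\log\det g^\dg g .
\]
Let $\cF_n$ and $\mu_n$ denote (\ref{F}) and $\mu$ for the configuration $(Z^{(n)},\phi^{(n)})=g_n\cdot(Z,\phi)$. The last formula shows that, for $s=\pi_ns\pi_n$,
\begin{equation}\label{cocycle}
\cF(s)-\cF(s^{(n)})=\cF_n(u),\qquad e^u=g_n^{-1}e^sg_n^{-1}.
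\end{equation}
Since $\cF_n(u)=\Tr u\mu_n+O(\|u\|^2)$ at fixed $n$, minimality gives
\begin{equation}\label{trunc}
\pi_n\mu_n\pi_n=0 .
\end{equation}

\medskip\noindent{\it Step 3: convergence.}
The numbers $\cF(s^{(n)})$ are nonincreasing, and they are bounded below by Step 1. Take $s=s^{(l)}$ with $l\le n$ in (\ref{cocycle}). Then $\epsilon\equiv\cF_n(u)$ tends to zero as $l\to\infty$, and $\|u\|\le C$.

By (\ref{trunc}), the linear term of $\cF_n$ vanishes on $u$ and on all of its pieces. The two remaining terms are nonnegative. The first gives $\|[Z^{(n)},u]\|_2^2\le C\epsilon$. The operator $\phi^{(n)}\phi^{(n)\dg}$ dominates a fixed positive multiple of a projection of corank at most $k$, so the second gives $\sum_{j>k}(u_j^\pm)^2\le C\epsilon$.

To control the first $k$ eigenvalues, let $d=u_j^\pm-u_{j+1}^\pm$. Equations (\ref{super}) and (\ref{FP}) for $\cF_n$ give $(\alpha+\beta)\rho(-d)\le\epsilon$. At least one of (O) and (Ct) holds uniformly in $n$, so $\alpha+\beta\ge c$ and $d^2\le C\epsilon$. Hence $\|u\|_2^2\le C\epsilon$.

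As $Z^{(n)}-a_\sigma$ is uniformly bounded, $\|u\|_{\cA_2}^2\le C\epsilon$. From $g_l^2-g_n^2=g_n(e^u-1)g_n$ and (A) we conclude that
\[
\|g_l-g_n\|_{\cA_2}^2\le C\big(\cF(s^{(l)})-\cF(s^{(n)})\big).
\]
So $g_n$ converges in $1+\cA_2$ to a positive invertible $g$.

\medskip\noindent{\it Step 4: the limit.}
The differences $Z^{(n)}-gZg^{-1}$ and $\phi^{(n)}-g\phi$ tend to zero in norm. Thus (\ref{trunc}) gives (\ref{mom}) for $g\cdot(Z,\phi)$ on vectors with finitely many levels, and by continuity on $\cD$. Equation (\ref{hol}) is preserved. The operator $1-g\phi\phi^\dg g$ is HS, and by (\ref{mom}) so is the magnetic field. The other covariant derivative is
\[
g(Z^\dg\phi-\phi a_\sigma^\dg)+g^{-1}[Z^\dg,g^2]\phi ,
\]
which is also HS. The energy is therefore finite.
\end{proof}

\subsection{Uniqueness and Completeness}

\begin{lemma}\label{unique}
Suppose that $(Z,\phi)$ and $g\cdot(Z,\phi)$ are both BPS solutions. If $t=\sigma$, suppose also that $Z$ has no eigenvector. Then $g$ is unitary.
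\end{lemma}

\begin{proof}
After removing the unitary polar factor, we may take $g=h^{1/2}$ with $h>0$. Both $\phi\phi^\dg-1$ and $g\phi\phi^\dg g-1$ are compact, so $h-1$ is compact. If $h\ne1$, the top or the bottom of its spectrum is an eigenvalue $\nu\ne1$ with a finite-dimensional eigenspace $V\subset\cD$. Subtracting the two equations (\ref{mom}) on $x\in V$ gives
\[
\bra Z^\dg x,(\nu h^{-1}-1)Z^\dg x\ket+\bra Zx,(1-h/\nu)Zx\ket+t(\nu-1)\|\phi^\dg x\|^2=0 .
\]
The three terms have the same sign, so each vanishes. Thus $V$ is invariant under $Z$ and $Z^\dg$, and $\phi^\dg V=0$. The trace of (\ref{mom}) over $V$ gives $t=\sigma$. But $Z$ has an eigenvector in $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $(Z,\phi)$ be a BPS solution. Equation (\ref{mom}) says that, for all $\lambda\in\C$ and $x\in\cD$,
\begin{equation}\label{star}
\|(Z-\lambda)^\dg x\|^2+t\|\phi^\dg x\|^2-\|(Z-\lambda)x\|^2=(t-\sigma)\|x\|^2 .
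\end{equation}

{\it Bound on the Higgs field.} Suppose $\nu=\|\phi\|^2>1$. Then $\phi\phi^\dg x=\nu x$ for a unit vector $x\in\cD$. Put $y=\phi^\dg x/\sqrt\nu$. By (\ref{hol}), $\phi^\dg Z^\dg x=\sqrt\nu\,a_\sigma^\dg y$ and $\sqrt\nu\,Zx=\phi a_\sigma y$. Hence $\|Z^\dg x\|\ge\|a_\sigma^\dg y\|$ and $\|Zx\|\le\|a_\sigma y\|$. Now (\ref{star}) gives $t\nu-\sigma\le t-\sigma$, a contradiction. So $w\ge0$.

{\it Flux.} Put $\chi=\phi c_n$ in (\ref{parts}). By (B), $\Tr c_n\phi^\dg B\phi\to\|\xi\|_2^2-\|\eta\|_2^2$. Since $\sigma B=tw\ge0$, monotone convergence shows that $\phi^\dg B\phi$ is of trace class. So is $B=B\phi\phi^\dg+Bw$, and $\Tr B=\cT(\phi)=N$.

{\it Reduction to a seed.} If $\sigma=-1$, then (\ref{star}) and $w\ge0$ give $\|(Z-\lambda)^\dg x\|\ge\|x\|$. The finite-dimensional space $\ker\phi_1^\dg$ is invariant under $Z^\dg$, so it is zero. Proposition \ref{normal} therefore applies for both signs. It assigns to the solution a unique class of triples of size $k=\sigma N\ge0$. Together with (\ref{bog}), this proves (i).

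{\it The case $\sigma t\ne1$.} For $\sigma=-1$ the triple is observable by construction. Let $\sigma=+1$. If the triple is not observable, the seed has an eigenvector of the form $(y,0)$. Then $Z$ has an eigenvector too, and (\ref{star}) forces $t\ge1$. If the triple is not controllable, then in the same way $Z^\dg$ has an eigenvector in $\ker\phi^\dg$, and (\ref{star}) forces $t\le1$. Hence the triple lies in $\cM_k(1-\sigma t)$. The resulting map from gauge classes to $\cM_k(1-\sigma t)$ is surjective by Lemma \ref{stable} and Proposition \ref{exist}. It is injective by Lemma \ref{unique}.

{\it The case $\sigma=t=1$.} By (\ref{star}), the eigenvectors of $Z$ are exactly the eigenvectors of $Z^\dg$ that lie in $\ker\phi^\dg$. They span a finite-dimensional space which reduces $Z$, and on which $Z$ is normal. The solution is thus the transform (\ref{shift}) of a BPS solution with no such vectors. The gauge class of the latter and the unordered numbers $\lambda_m$ are uniquely determined, and any $\lambda_m$ can occur. By the argument of the preceding paragraph, the solutions with no such vectors correspond one-to-one to the classes of triples that are both observable and controllable. This proves (ii) and (iii).
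\end{proof}

\subsection{BPS Solutions in the Noncommutative Abelian Higgs Model}

For $r=1$ and $r'=0$, an observable pair $(\Lambda,I)$ is determined up to equivalence by the characteristic polynomial of $\Lambda$. Every monic polynomial occurs. No triple with $k>0$ is controllable. The gauge classes with $k>0$ are therefore as follows.
\[
\begin{array}{c|ccc}
 & 0<t<1 & t=1 & t>1\\ \hline
N=-k & \C^k/S_k & \C^k/S_k & \C^k/S_k\\
N=+k & \C^k/S_k & \C^k/S_k\ \mbox{(fluxons)} & \mbox{none}
\end{array}
\]
In particular, the solutions which \cite{HT} generates from the vacuum are all the solutions of positive flux at $t=1$. The non-existence found in \cite{BLP} holds without any ansatz or expansion.

We can also determine the ground states where no BPS solution exists. Let $r'=0$, with $r$ arbitrary, and let $t>1$ and $N>0$. Write $\cE_t$ for (\ref{energy}). We have $\cE_1\ge N$ by (\ref{bog}), and $\|w\|_2^2\ge\dim\ker\phi^\dg\ge N$. Hence
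\[
\cE_t\ge\cE_1+\tfrac12(t^2-1)\|w\|_2^2\ge\tfrac12(1+t^2)N .
\]
Fluxons attain this bound. Conversely, equality requires a BPS solution of the theory with $t=1$, which is a fluxon configuration by the Theorem. So the fluxons, whose linear stability was shown in \cite{BLP}, are exactly the absolute minima.

The series of \cite{To1} cannot in general be summed in place of Proposition \ref{exist}. For $k\ge1$ Abelian vortices at the origin and $\sigma=-1$, the numbers $G_n=\bra n|\phi^\dg\phi|n\ket$ obey
\[
(n+1)\frac{G_n}{G_{n+1}}-n\frac{G_{n-1}}{G_n}-1=t(1-G_n)\quad(n\ge k),\qquad G_{k-1}=0 .
\]
In the formal solution with $G_n=1+O(1/t)$, each order in $1/t$ reaches one more level. To leading order $t(1-G_k)=k$, and $t(1-G_n)=n(1-G_{n-1})$ for $n>k$. Thus
\[
1-G_{k+m}=k(k+1)\cdots(k+m)\,t^{-m-1}+O(t^{-m-2}).
\]
The coefficients of $\phi^\dg\phi$ grow factorially in operator norm. For coincident vortices, the radius of convergence in that norm is zero.

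\subsection{BPS Solutions in Semilocal Theories}

For $r'\ge1$, controllable triples exist for every $k$. BPS vortices of every charge then exist at every $t$. For $N=1$, the eigenvalue $\Lambda$ gives a factor $\C$, and the remaining moduli $(I,J)$ form the total space of
\[
{\cal O}(-1)^{\oplus r'}\to\C P^{r-1}\quad(t<1),\qquad
{\cal O}(-1)^{\oplus r}\to\C P^{r'-1}\quad(t>1).
\]
For $r=r'=2$ this is the conifold flop predicted in \cite{HaTo}.

The zero section $I=0$, which appears for $t>1$, can be written in closed form. For $r=r'=1$, let $S$ be the one-step shift and let $|\lambda\ket$ be the normalized coherent state with $a|\lambda\ket=\lambda|\lambda\ket$. Then
\[
K=SaS^\dg+\lambda|0\ket\bra0|,\qquad \phi_1=S,\qquad \phi_2=\sqrt{1-1/t}\;|0\ket\bra\lambda| .
\]
One checks directly that $\eta=0$ and $B=|0\ket\bra0|=tw$. The extra flavour condenses on the fluxon and makes it BPS for every $t\ge1$.

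\section{Conclusion}

We have removed the condition $\theta v^2=1$ from the generation of noncommutative BPS vortices. We have also shown that the resulting solutions exhaust the finite-energy ones with bounded gauge potential and the boundary condition of section 2.2. The result holds for both signs of the flux and for any gauge group $U(r)$ with at least $r$ flavours. It establishes the moduli spaces of Hanany and Tong in field theory, on both sides of the critical noncommutativity and at the critical value. The transformation of Hamanaka and Terashima accounts exactly for the reducible solutions at that value.

The correspondence proved here is a bijection of sets, and we have not studied the metric on the moduli space. Our estimates are not uniform as $\theta\to0$, so the commutative limit also needs a separate argument. It would be interesting to know whether the estimate of section 3.2 extends to the higher-dimensional equations discussed in \cite{BK}.

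\end{document}
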